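\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Nf}{\mathbb N^{\flat}}
\newcommand{\Av}{\operatorname{Av}}

\title[A short proof of the Lester--Radziwi\l\l\ theorem]{A short proof of the Lester--Radziwi\l\l\ theorem on sign changes in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Lester and Radziwi\l\l\ proved under the Generalized Riemann Hypothesis that the Fourier coefficients of a Hecke cusp form in Kohnen's plus space change sign at a positive proportion of fundamental discriminants. We give a short proof of their theorem. A pointwise inequality for the mollifier makes their mollified fourth moment unnecessary. The remaining mean values come from one lemma on horocycles and the action of the Hecke operators, with no approximate functional equation and no circle method.
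\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and put $\kappa=k+\frac12$. We write the Fourier series of a cusp form $g$ of weight $\kappa$ on $\Gamma_0(4)$ as
\[
g(z)=\sum_{n\ge1}c(n)n^{(\kappa-1)/2}e(nz).
\]
For an eigenform, Waldspurger's theorem expresses the squares of the coefficients through central $L$-values, but it gives no information on their signs. This note concerns how often the sign changes.

After the work of Bruinier--Kohnen \cite{BK} and Hulse--Kiral--Kuan--Lim \cite{HKKL}, a small power of $X$ sign changes along the square-free integers up to $X$ was obtained in \cite{JLLRW}. Lester and Radziwi\l\l\ \cite{LR} then found $\gg X^{1-\varepsilon}$ sign changes unconditionally, and $\gg X$ under the Generalized Riemann Hypothesis (GRH). Their unconditional bound was extended to more general forms by J\"a\"asaari--Lester--Saha \cite{JLS} and Das--Sarkar \cite{DS}. For the conditional bound we know of no proof other than the original one.

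Kohnen's space $S_\kappa^+$ is cut out by the condition $c(n)=0$ for $(-1)^kn\equiv2,3\pmod4$. By a Hecke cusp form we mean a non-zero eigenfunction of $T(p^2)$ for all odd primes $p$, scaled as in \cite{LR} to have real coefficients. Put $\Nf=\{8m: m\ge1\text{ odd and square-free}\}$. Let $S(X)$ be the number of sign changes in the sequence of non-zero $c(n)$ with $n\in\Nf\cap[1,X]$.

\begin{theorem}[{\cite[Theorem 1]{LR}}]\label{thm:main}
Assume GRH, and let $g\in S_\kappa^+$ be a Hecke cusp form. Then $S(X)\gg X$ for all large $X$. Consequently each of the inequalities $c(n)>0$ and $c(n)<0$ holds for $\gg X$ integers $n\in\Nf\cap[1,X]$.
\end{theorem}

Kohnen \cite{Kohnen} attaches to $g$ a Hecke eigenform $f$ of weight $2k$ and level $1$. Its normalized eigenvalues $\lambda(n)$ satisfy $g|T(p^2)=\lambda(p)p^{\kappa-1}g$. For every fundamental discriminant $d$ with $(-1)^kd>0$ and every $t\ge1$ we have, by \cite[Theorem 1 and (2)]{KZ},
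\begin{align}
c(|d|)^2&=C_g\,L(\tfrac12,f\otimes\chi_d),\qquad C_g>0,\label{eq:KZ}\\
c(|d|t^2)&=c(|d|)\sum_{r\mid t}\frac{\mu(r)\chi_d(r)}{\sqrt r}\lambda\Big(\frac tr\Big).\label{eq:shimura}
\end{align}
GRH is needed only for $L(s,f\otimes\chi_d)$ with $(-1)^kd\in\Nf$, and it enters only through the standard inequality \eqref{eq:sound}.

We freely use Deligne's bound $|\lambda(n)|\le\tau(n)$, the boundedness of $y^{\kappa/2}g(z)$, its consequence $\sum_{n\le x}c(n)^2\ll x$, and the Rankin--Selberg estimate
\begin{equation}\label{eq:RS}
\sum_{p\le x}\frac{\lambda(p)^2}{p}=\log\log x+O(1).
\end{equation}
The letter $p$ always denotes an odd prime, and implied constants may depend on $g$.

\subsection{Comparison with the original proof}
We keep the outline of \cite{LR}. Sign changes are detected in intervals of bounded length, as in Matom\"aki--Radziwi\l\l\ \cite{MR}, after multiplying $c(n)$ by a non-negative mollifier $M(n)$. As in \cite{LR}, which follows Harper \cite{Harper} and Radziwi\l\l--Soundararajan \cite{RS}, the mollifier is a product over blocks of primes.

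The proof in \cite{LR} then needs three long estimates. The mean of $(cM)^4$ is bounded by Harper's method. The mean of $(cM)^2$ is computed from an approximate functional equation and Poisson summation. A shifted convolution sum is bounded by Jutila's circle method.

We drop the first estimate altogether. Our mollifier is built from powers $(1-P/2\ell)^\ell$ of sums $P$ over primes. GRH and the inequality $1+x\le e^x$ then give $c(n)^2M(n)^2\ll e^{R(n)}$ for \emph{every} $n\in\Nf$ of size $X$, once $M$ is normalized. Here $R\ge0$ is a short polynomial whose mean is bounded when $n$ is weighted by $c(n)^2M(n)^2$. Markov's inequality now shows that a positive proportion of the second moment comes from bounded terms, which is all that is needed. Weighting by the $L$-value itself is familiar from the weighted central limit theorems of Fazzari \cite{Fazzari} and Bui--Evans--Lester--Pratt \cite{BELP}.

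The other two estimates become the cases $h=0$ and $h\ge1$ of a single lemma on bounded automorphic functions. That lemma is a crude form of the equidistribution of closed horocycles (see \cite{Sarnak}), and we prove it with Poincar\'e series in the manner of Selberg \cite{Selberg}. The main term is read off from the Hecke operators.

\subsection{Main estimates}
Theorem \ref{thm:main} is a quick consequence of the first proposition below.

\begin{proposition}\label{prop:mollified}
Assume GRH. There are constants $A\ge1$ and $\eta>0$ with the following property. For every large $X$ there is a sequence $b(n)$ supported on $\Nf$, with each $b(n)$ a non-negative multiple of $c(n)$, such that as $X\to\infty$
\begin{gather}
\sum_nb(n)^2\sim X,\qquad\sum_nb(n)b(n+h)=o(X)\quad\text{for each fixed }h\ge1,\label{eq:b2}\\
\sum_{n\le AX}|b(n)|\ge\eta X.\label{eq:b1}
\end{gather}
\end{proposition}

This is deduced in turn from an unconditional mean value estimate. Put
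\[
U(s)=\int_1^2t^{\kappa-2}e^{-4\pi st}\,dt,\qquad W(s)=s^{\kappa-1}U(s),\qquad c_X(n)=c(n)\sqrt{W(n/X)},
\]
so that $0<W(s)\ll e^{-2s}$ for $s>0$. For odd $u\ge1$ let $\xi_u(n)$ be the Jacobi symbol $\big(\frac{(-1)^kn}{u}\big)$. Like any periodic function, it extends to the profinite integers $\widehat{\mathbb Z}$.

\begin{proposition}\label{prop:means}
There are a constant $\sigma>0$ and a probability measure $\mathbb P$ on $\widehat{\mathbb Z}$, with expectation $\E$, such that the following hold. The $\xi_p$ are independent under $\mathbb P$, and
\begin{equation}\label{eq:local}
\E\xi_p=\frac{\lambda(p)}{\sqrt p}+O\Big(\frac1p\Big),\qquad\mathbb P(\xi_p=0)\le\frac1p.
\end{equation}
Moreover, with $\delta=\frac1{500}$, uniformly for $X\ge2$, odd $u,v\ge1$ and $1\le h\le X$,
\begin{gather}
\sum_{n\in\Nf}c_X(n)^2\xi_u(n)=\sigma X\,\E\xi_u+O(u^5X^{1-\delta}),\label{eq:diag}\\
\sum_{n,\,n+h\in\Nf}c_X(n)c_X(n+h)\xi_u(n)\xi_v(n+h)\ll h(uv)^5X^{1-\delta}.\label{eq:shift}
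\end{gather}
\end{proposition}

\section{The Proof of Theorem \ref{thm:main}}

Take $b$ from Proposition \ref{prop:mollified} and let $H=\lceil16A/\eta^2\rceil$. For $x\in\mathbb Z$ put
\[
B(x)=\sum_{x<n\le x+H}b(n),\qquad B^*(x)=\sum_{x<n\le x+H}|b(n)|.
\]
For large $X$, \eqref{eq:b2} gives
\begin{equation}\label{eq:windows}
\sum_xB(x)^2=\sum_{|h|<H}(H-|h|)\sum_nb(n)b(n+h)\le2HX,\qquad\sum_xB^*(x)^2\le2H^2X.
\end{equation}
Now restrict to $-H<x<AX$. There are at most $2AX$ such $x$, and each $n\in[1,AX]$ lies in exactly $H$ of the intervals $(x,x+H]$.

We have $B^*(x)=|B(x)|$ unless $(x,x+H]$ contains both indices of one of the sign changes counted by $S(2AX)$. This happens for at most $H\,S(2AX)$ values of $x$. By \eqref{eq:b1}, \eqref{eq:windows} and Cauchy--Schwarz,
\[
\eta HX\le\sum_{-H<x<AX}B^*(x)\le\sqrt{2AX\cdot2HX}+\sqrt{H\,S(2AX)\cdot2H^2X}.
\]
The first root is at most $\eta HX/2$ by the choice of $H$. Hence
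\[
S(2AX)\ge\frac{\eta^2X}{8H}
\]
for all large $X$. A sequence with $S$ sign changes has at least $S/2$ terms of each sign, so the theorem follows. \qed

\begin{remark}
The unconditional bound $S(X)\gg X^{1-\varepsilon}$ of \cite{LR} follows in the same way. Take $b=\sigma^{-1/2}c_X\mathbf 1_{\Nf}$ and $0<\varepsilon<\delta/2$. By \eqref{eq:diag} and the decay of $W$ we have $\sum_{n\le AX}b(n)^2\ge X/2$ for a large constant $A$. Also $\sum_{n\le AX}b(n)^4\ll X^{1+\varepsilon}$, by \eqref{eq:KZ} and the bound $\sum_{|d|\le x}L(\frac12,f\otimes\chi_d)^2\ll x^{1+\varepsilon}$ of \cite[Corollary 2.5]{SY}. H\"older's inequality gives \eqref{eq:b1} with $\eta\asymp X^{-\varepsilon/2}$. Then $H\asymp X^\varepsilon$, \eqref{eq:windows} holds by Proposition \ref{prop:means}, and $S(2AX)\gg X^{1-2\varepsilon}$.
\end{remark}

\section{The Proof of Proposition \ref{prop:mollified}}

\subsection{The definition of the mollifier}
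Let $\ell\ge2$ be a large integer, to be fixed in terms of $g$ alone, and let $Z=X^{\delta/(120\ell)}$. For $1\le t\le Z$ and $p\le Z$ put
\[
w(t)=t^{-1/\log Z}\Big(1-\frac{\log t}{\log Z}\Big),\qquad a_p=\frac{\lambda(p)w(p)}{\sqrt p}.
\]
For $j\ge1$ let $I_j=(Z^{4^{-j}},Z^{4^{1-j}}]$ and $\ell_j=2^j\ell$, and define
\[
P_j=\sum_{p\in I_j}a_p\xi_p,\qquad M_j=\Big(1-\frac{P_j}{2\ell_j}\Big)^{\ell_j}.
\]
Only finitely many $P_j$ are non-zero. Finally put
\[
P=\sum_jP_j,\qquad M=\prod_jM_j,\qquad R=\sum_j\frac{P_j^2}{\ell_j}+\sum_{p\le Z}\frac{1-\xi_p^2}{p}.
\]
Clearly $R\ge0$, and $M\ge0$ because each $\ell_j$ is even.

\subsection{Two lemmas}

\begin{lemma}\label{lem:model}
If $\ell$ is large enough, then $\E M^2\gg(\log Z)^{-1/2}$ and $\E(M^2R)\ll\E M^2$.
\end{lemma}

\begin{proof}
The implied constants in this proof do not depend on $\ell$. We have $|a_p|\le2/\sqrt p$. So for $|t|\le2$, \eqref{eq:local} and Taylor's formula give
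\begin{equation}\label{eq:laplace}
\E e^{ta_p\xi_p}=\exp\Big(ta_p\frac{\lambda(p)}{\sqrt p}+\frac{t^2a_p^2}2+O(p^{-3/2})\Big).
\end{equation}
Since $\sum_{p\in I_j}1/p\ll1$, independence gives $\E e^{-P_j}\asymp1$ and $\E e^{2|P_j|}\ll1$. Completing the square in \eqref{eq:laplace} and using \eqref{eq:RS}, we also get
\[
\E e^{-P}\gg\exp\Big(-\sum_{p\le Z}\frac{\lambda(p)^2}{2p}\Big)\gg(\log Z)^{-1/2}.
\]

For an integer $m\ge1$, the coefficient of $x^i/i!$ in $e^x-(1+x/m)^m$ lies between $0$ and $i(i-1)/m$. Hence $|e^x-(1+x/m)^m|\le x^2e^{|x|}/m$ for all real $x$. Taking $x=-P_j$ and $m=2\ell_j$ gives
\[
\E M_j^2=\big(1+O(1/\ell_j)\big)\,\E e^{-P_j}.
\]
Fix $\ell$ so large that the $O$-term is at most $2^{-j-1}$ in absolute value. Then $\E M_j^2\asymp1$ and $\E M^2\ge\frac12\E e^{-P}$, which proves the first claim.

Next, $M_j^2\le e^{|P_j|}$. By independence and Cauchy--Schwarz we have, for $p\in I_j$,
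\[
\frac{\E(M^2P_j^2)}{\E M^2}=\frac{\E(M_j^2P_j^2)}{\E M_j^2}\ll1,\qquad
\frac{\E(M^2(1-\xi_p^2))}{\E M^2}=\frac{\E(M_j^2\mathbf 1_{\xi_p=0})}{\E M_j^2}\ll\frac1{\sqrt p}.
\]
The second claim follows, since $\sum1/\ell_j$ and $\sum p^{-3/2}$ converge.
\end{proof}

From now on $\ell$ is fixed.

\begin{lemma}\label{lem:pointwise}
Assume GRH. For large $X$ and all $n\in\Nf$,
\[
c_X(n)^2M(n)^2\ll(\log Z)^{-1/2}e^{R(n)-n/X}.
\]
\end{lemma}

\begin{proof}
Let $d=(-1)^kn$, and write $\lambda(p)=\alpha_p+\overline{\alpha}_p$ with $|\alpha_p|=1$. We use Soundararajan's inequality \cite{Sound} in the form of Chandee \cite[Theorem 2.1]{Chandee}, with her free parameter $\lambda$ equal to $1$. Under GRH, it states that for $Z\ge10$
\begin{equation}\label{eq:sound}
L(\tfrac12,f\otimes\chi_d)\ll|d|^{2/\log Z}\exp\bigg(\sum_{p^i\le Z}\frac{(\alpha_p^i+\overline{\alpha}_p^{\,i})\,\xi_p(n)^i}{i\,p^{i/2}}\,w(p^i)\bigg).
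\end{equation}
The terms with $i=1$ add up to $P(n)$, and those with $i\ge3$ contribute $O(1)$. For $i=2$ we have $w(p^2)=1+O(\log p/\log Z)$ and
\[
(\alpha_p^2+\overline{\alpha}_p^{\,2})\xi_p^2=(\lambda(p)^2-2)\xi_p^2\le\lambda(p)^2-2+2(1-\xi_p^2).
\]
By \eqref{eq:RS}, these terms contribute at most $-\frac12\log\log Z+\sum_{p\le Z}(1-\xi_p(n)^2)/p+O(1)$. Also $n^{2/\log Z}\ll1+n/X$. Therefore \eqref{eq:KZ} gives
\[
c_X(n)^2\ll(\log Z)^{-1/2}\exp\Big(P(n)+\sum_{p\le Z}\frac{1-\xi_p(n)^2}p-\frac nX\Big).
\]
On the other hand, whatever the size of $P_j$, the inequality $1+x\le e^x$ gives
\[
M_j^2=\Big(1-\frac{P_j}{\ell_j}+\frac{P_j^2}{4\ell_j^2}\Big)^{\ell_j}\le\exp\Big(-P_j+\frac{P_j^2}{4\ell_j}\Big),
\]
because the base is a square. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Completion of the proof}
Say that a polynomial $\sum_u\beta(u)\xi_u$ has size at most $D$ if it involves only $u\le D$ and $\sum_u|\beta(u)|\le D$. Size is submultiplicative, and $1-P_j/(2\ell_j)$ has size at most $Z^{4^{1-j}}$. As $\sum_j4^{1-j}\ell_j=4\ell$, the size of $M$ is at most $Z^{4\ell}$. For large $X$ the size of $R$ is at most $Z^2$. So $M^2$ and $M^2R$ have size at most $Z^{10\ell}$.

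Define
\[
b(n)=\frac{\mathbf 1_{\Nf}(n)\,c_X(n)M(n)}{\sqrt{\sigma\,\E M^2}}.
\]
Expand $M(n)^2$, $M(n)^2R(n)$ and $M(n)M(n+h)$, and apply Proposition \ref{prop:means} term by term. In each case the errors total $O_h(Z^{60\ell}X^{1-\delta})=O_h(X^{1-\delta/2})$. Together with Lemmas \ref{lem:model} and \ref{lem:pointwise}, this gives \eqref{eq:b2} as well as
\[
\sum_nb(n)^2R(n)\ll X,\qquad b(n)^2\ll e^{R(n)-n/X}.
\]
By the first bound, the $n$ with $R(n)>K$ contribute at most $X/5$ to $\sum b(n)^2$ if $K$ is a large constant. By the second, the $n>AX$ with $R(n)\le K$ contribute $O(e^{K-A}X)$, which is at most $X/5$ if $A$ is a large constant. So for large $X$ the $n\le AX$ with $R(n)\le K$ contribute at least $X/2$. For these $n$ we have $b(n)\ll e^{K/2}$, and \eqref{eq:b1} follows. \qed

\section{The Proof of Proposition \ref{prop:means}}

\subsection{A lemma on horocycles}
Write $z=x+iy$ and $d\mu=dx\,dy/y^2$. If $\Phi$ is a bounded continuous function on $\mathbb H$ invariant under a congruence subgroup $\Gamma$, let $\Av(\Phi)$ be its mean over $\Gamma\backslash\mathbb H$. This does not depend on $\Gamma$, and it is unchanged when $\Phi$ is composed with an element of $\mathrm{GL}_2^+(\mathbb Q)$.

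\begin{lemma}\label{lem:horocycle}
Let $N\ge4$, and let $\Phi$ be continuous and $\Gamma_1(N)$-invariant with $|\Phi|\le1$. For $X\ge2$ and integers $h\ge0$,
\[
\int_{1/X}^{2/X}\int_0^1\Phi(z)e(hx)\,\frac{dx\,dy}{y^2}=\mathbf 1_{h=0}\,\frac X2\Av(\Phi)+O\big((h+1)N^2X^{4/5}\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_1(N)$, which has index at most $N^2$ in $\mathrm{SL}_2(\mathbb Z)$. Put
\[
\psi(z)=e(hx)\mathbf 1_{[1/X,2/X]}(y),\qquad Q(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\gamma z).
\]
The cosets are indexed by their bottom rows, which are the coprime pairs $(c,d)\equiv(0,1)\pmod N$. By unfolding, the integral in the lemma equals $\int_{\Gamma\backslash\mathbb H}\Phi Q\,d\mu$.

\smallskip
\noindent\textbf{The case $h\ge1$.}
We unfold $\int|Q|^2$ in the same way. For $c\ne0$ write $\gamma z=a/c-1/(c^2(z+d/c))$, and group the $d$ into classes modulo $c$. This gives
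\[
\int_{\Gamma\backslash\mathbb H}|Q|^2\,d\mu=\frac X2+\sum_{\substack{c\ne0\\N\mid c}}K(c)\int_{\mathbb H}\overline{\psi(z)}\,\psi\Big(\frac{-1}{c^2z}\Big)\,d\mu,
\]
where, in terms of Kloosterman sums,
\[
K(c)=\sum_{\substack{d\bmod c,\ (c,d)=1\\d\equiv1\bmod N}}e\Big(\frac{h(d+\bar d)}c\Big)=\frac1N\sum_{t\bmod N}e\Big(\frac{-t}N\Big)\operatorname{Kl}\Big(h+\frac{tc}N,h;c\Big).
\]
Weil's bound $|\operatorname{Kl}(m,n;c)|\le\tau(|c|)\,(m,n,c)^{1/2}|c|^{1/2}$ \cite[Corollary 11.12]{IK} gives $|K(c)|\le\tau(|c|)\sqrt{h|c|}$. The last integrand vanishes unless $1/X\le y\le2/X$ and $|cz|^2\le2$. So its integral is $O(X/|c|)$, and it is zero for $|c|>2X$. Hence $\int|Q|^2d\mu\ll h^{1/2}X^{3/2}\log X$, and the claim follows by Cauchy--Schwarz.

\smallskip
\noindent\textbf{The case $h=0$.}
Now $Q(z)$ counts the bottom rows $(c,d)$ for which the point $(cz+d)/\sqrt y$ of the lattice $\Lambda=(\mathbb Zz+\mathbb Z)/\sqrt y$ lies in the annulus with radii $\sqrt{X/2}$ and $\sqrt X$.

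Let $y_0=y_0(z)$ be the imaginary part of a point equivalent to $z$ in the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. The shortest non-zero vector of $\Lambda$ has length $y_0^{-1/2}$, and the rows of $\Lambda$ parallel to it are $y_0^{1/2}$ apart. Counting row by row, any disc of radius $\rho$ contains $\pi\rho^2+O(\rho\sqrt{y_0}+1)$ points of $\Lambda$.

We remove the coprimality condition by M\"obius inversion. A common divisor $t$ of $c$ and $d$ satisfies $(t,N)=1$ and $t\le\sqrt{Xy_0}$. For each such $t$ we are counting the points of a translate of $tN\Lambda$. Thus
\[
Q(z)=\sum_{\substack{t\le\sqrt{Xy_0}\\(t,N)=1}}\mu(t)\Big(\frac{\pi X}{2t^2N^2}+O\Big(\frac{\sqrt{Xy_0}}t\Big)\Big)=C_NX+O\big((Xy_0)^{2/3}\big),
\]
where $C_N$ depends only on $N$. Since $\int_{\Gamma\backslash\mathbb H}y_0^{2/3}d\mu\ll N^2$, the integral in the lemma is $C_N\,\mu(\Gamma\backslash\mathbb H)\,X\Av(\Phi)+O(N^2X^{2/3})$. Taking $\Phi=1$ and $X\to\infty$ shows that $C_N\,\mu(\Gamma\backslash\mathbb H)=\frac12$.
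\end{proof}

\subsection{Sums with periodic weights}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4)$ we have, in the notation of \cite{Shimura},
\begin{equation}\label{eq:modular}
g(\gamma z)=\Big(\frac cd\Big)\varepsilon_d^{-2\kappa}(cz+d)^\kappa g(z),
\end{equation}
where $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod4$. For $r\in\mathbb Q$ put $g_r(z)=g(z+r)$, and note that
\begin{equation}\label{eq:conj}
\gamma z+r=\gamma'(z+r),\qquad\gamma'=\begin{pmatrix}a+rc&b+r(d-a)-r^2c\\c&d-rc\end{pmatrix}.
\end{equation}
Suppose that $qr\in\mathbb Z$ and $\gamma\in\Gamma_1(4q^2)$, and write $c=4q^2c'$. Then $\gamma'\in\Gamma_1(4)$. Also $\big(\frac c{d-rc}\big)=\big(\frac cd\big)$, because $rc$ is a multiple of $4c'$. So $g_r$ satisfies \eqref{eq:modular} on $\Gamma_1(4q^2)$.

Write $\langle G_1,G_2\rangle=\Av(y^\kappa G_1\overline{G_2})$. The function $\Phi=y^\kappa g_r\overline g$ is $\Gamma_1(4q^2)$-invariant and bounded uniformly in $r$. For this function the integral in Lemma \ref{lem:horocycle} equals
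\[
\sum_{n\ge1}c(n)c(n+h)e(nr)\Big(\frac{n(n+h)}{X^2}\Big)^{(\kappa-1)/2}U\Big(\frac{n+h/2}X\Big).
\]
Let $0\le h\le X$. As $U'/U$ is bounded, the summand is $c_X(n)c_X(n+h)e(nr)(1+O(h/X))$. Since $\sum c_X(n)^2\ll X$, we obtain
\begin{equation}\label{eq:additive}
\sum_{n\ge1}c_X(n)c_X(n+h)e(nr)=\mathbf 1_{h=0}\,\frac X2\langle g_r,g\rangle+O\big((h+1)q^4X^{4/5}\big).
\end{equation}
So far $g$ could be any cusp form of weight $\kappa$ on $\Gamma_0(4)$ with real coefficients.

We may scale our Hecke form so that $\langle g,g\rangle=2$. By \eqref{eq:additive}, the limit of $X^{-1}\sum c_X(n)^2F(n)$ exists for every periodic $F$. It is a positive functional of $F$, equal to $1$ at $F=1$. So it defines a probability measure $\nu$ on $\widehat{\mathbb Z}$, whose Fourier coefficients are
\[
\widehat\nu(r)=\int e(nr)\,d\nu(n)=\tfrac12\langle g_r,g\rangle.
\]
If $F$ has period $q$ and $|F|\le1$, then expanding $F$ in additive characters gives
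\begin{equation}\label{eq:periodic}
\sum_{n\ge1}c_X(n)c_X(n+h)F(n)=\mathbf 1_{h=0}\,X\int F\,d\nu+O\big((h+1)q^5X^{4/5}\big).
\end{equation}

We also need to know that multiples of large squares carry little weight. If $c(n)\neq0$, then $n=|d|t^2$ with $d$ as in \eqref{eq:shimura}, and $c(n)^2\ll t^{1/2}c(|d|)^2$. If also $m^2\mid n$, then $m\mid2t$. Therefore
\[
\sum_{n\le x,\ m^2\mid n}c(n)^2\ll\sum_{t:\ m\mid2t}t^{1/2}\,\frac x{t^2}\ll\frac x{m^{3/2}}.
\]
By partial summation it follows that, for fixed $\varepsilon\ge0$,
\begin{equation}\label{eq:squares}
\sum_{m^2\mid n}n^\varepsilon c_X(n)^2\ll\frac{X^{1+\varepsilon}}{m^{3/2}},\qquad\text{and hence}\qquad\nu(m^2\mid n)\ll\frac1{m^{3/2}}.
\end{equation}

\subsection{The limiting measure}

\begin{lemma}\label{lem:product}
The measure $\nu$ is a product measure on $\widehat{\mathbb Z}=\mathbb Z_2\times\prod_p\mathbb Z_p$, and
\[
\int\xi_p\,d\nu=\frac{p-1}{p+1}\cdot\frac{\lambda(p)}{\sqrt p},\qquad\nu(p\mid n)=\frac1p.
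\]
\end{lemma}

\begin{proof}
We recall the definition of the Hecke operators (\cite[\S1]{Shimura}, \cite[\S\S2 and 4]{Purkait}). Shimura's cover of $\mathrm{GL}_2^+(\mathbb Q)$ acts on forms of weight $\kappa$ and preserves $\langle\cdot,\cdot\rangle$. Let $\Delta$ be the lift of $\Gamma_0(4)=\pm\Gamma_1(4)$ given by \eqref{eq:modular}; the lift of $-1$ acts trivially. Then
\[
g|T(p^{2j})=p^{j(\kappa-2)}\sum_ig|\alpha_i,
\]
where the cosets $\Delta\alpha_i$ make up a single double coset lying over $\operatorname{diag}(1,p^{2j})$. We use the following standard facts, all of which are in \cite[\S4]{Purkait}.
\begin{itemize}
\item For $p\nmid a$, one of the $g|\alpha_i$ is $\omega\,g_{a/p^j}$, where $\omega$ is a root of unity.
\item For $j=1$ there are $p^2+p$ cosets, and $\omega=\varepsilon_p^{2\kappa}\big(\frac{-a}p\big)$.
\item $T(p^{2j})$ is a polynomial in $T(p^2)$, so it has $g$ as an eigenfunction.
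\end{itemize}

Let $r=a/p^j$ with $p\nmid a$, and let $\Pi g_r$ be the average of the finite $\Delta$-orbit of $g_r$. As $\Delta$ permutes the cosets transitively, $\omega\,\Pi g_r$ is the average of the $g|\alpha_i$, which is a multiple of $g$. Pairing with $g$ identifies the multiple, and we obtain
\begin{equation}\label{eq:projection}
\Pi g_r=\widehat\nu(r)g,\qquad\varepsilon_p^{2\kappa}\Big(\frac{-a}p\Big)\widehat\nu\Big(\frac ap\Big)=\frac{p\lambda(p)}{p^2+p}=\frac{\lambda(p)}{p+1}.
\end{equation}
By the evaluation of the Gauss sum, $\sum_{a=1}^{p-1}\varepsilon_p^{2\kappa}\big(\frac{-a}p\big)e(an/p)=\sqrt p\,\xi_p(n)$. So summing the second identity in \eqref{eq:projection} over $a$ gives the value of $\int\xi_p\,d\nu$. That identity also shows that $\sum_{a=1}^{p-1}\widehat\nu(a/p)=0$, which means that $\nu(p\mid n)=1/p$.

Now let $s\in\mathbb Q$ have denominator $q$ prime to $p$. By the Chinese Remainder Theorem for $\mathrm{SL}_2(\mathbb Z)$, every coset in $\Gamma_1(4p^{2j})\backslash\Gamma_1(4)$ has a representative congruent to the identity modulo $4q^2$. These representatives fix $g_{-s}$, and averaging over them gives
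\[
2\widehat\nu(r+s)=\langle g_r,g_{-s}\rangle=\langle\Pi g_r,g_{-s}\rangle=\widehat\nu(r)\langle g,g_{-s}\rangle=2\widehat\nu(r)\widehat\nu(s).
\]
Removing one odd prime at a time from a denominator, we see that $\nu$ has the same Fourier coefficients as the product of its marginals.
\end{proof}

\begin{lemma}\label{lem:two}
We have $\nu(n\equiv8\bmod16)>0$.
\end{lemma}

\begin{proof}
Let $\nu_i=\nu(2^i\,\|\,n)$, so that the claim is $\nu_3>0$. For $j\ge0$, the series $G(z)=\sum c(4^jn)n^{(\kappa-1)/2}e(nz)$ is again a cusp form of weight $\kappa$ on $\Gamma_0(4)$, by \cite[Proposition 1.5]{Shimura}. Take $r=\frac12$ and $\gamma=\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$ in \eqref{eq:conj}, so that $\gamma'=\left(\begin{smallmatrix}3&-1\\4&-1\end{smallmatrix}\right)$. By \eqref{eq:modular}, composing $y^\kappa G_{1/2}\overline G$ with $\gamma$ multiplies it by $i^{-2\kappa}\ne1$. Hence $\langle G_{1/2},G\rangle=0$.

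Now \eqref{eq:additive}, applied to $G$, gives $\sum_n(-1)^nc(4^jn)^2W(n/X)=o(X)$. In other words,
\[
\nu_{2j}=\tfrac12\,\nu(4^j\mid n).
\]
Next, $\nu_1=0$ because $g\in S_\kappa^+$. For $n\equiv8\pmod{16}$, \eqref{eq:shimura} gives $c(4^jn)=\lambda(2^j)c(n)$, so $\nu_{2j+3}=4^{-j}\lambda(2^j)^2\nu_3$. If $\nu_3=0$, then $\nu_i=0$ for all odd $i$, and induction gives $\nu(4^j\mid n)=2^{-j}$ for every $j$. This contradicts \eqref{eq:squares} with $m=2^j$.
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal S$ be the set of $n\in\widehat{\mathbb Z}$ with $n\equiv8\pmod{16}$ and $p^2\nmid n$ for all $p$. Its positive integers are exactly $\Nf$. We have $\nu(p^2\mid n)\le1/p$ and $\sum_p\nu(p^2\mid n)<\infty$, so Lemmas \ref{lem:product} and \ref{lem:two} give
\[
\sigma:=\nu(\mathcal S)=\nu(n\equiv8\bmod16)\prod_p\big(1-\nu(p^2\mid n)\big)>0.
\]
Let $\mathbb P$ be $\nu$ conditioned on $\mathcal S$. This is again a product measure, so the $\xi_p$ are independent. Moreover
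\[
\E\xi_p=\frac{\int\xi_p\,d\nu}{1-\nu(p^2\mid n)},\qquad\mathbb P(\xi_p=0)=\frac{1/p-\nu(p^2\mid n)}{1-\nu(p^2\mid n)},
\]
and \eqref{eq:local} follows.

It remains to sieve out squares, which we do as in \cite{LR}. Put $Y=X^{1/120}$ and
\[
s(n)=\mathbf 1_{n\equiv8\bmod16}\sum_{\substack{m\le Y,\ m\text{ odd}\\m^2\mid n}}\mu(m).
\]
Then $|\mathbf 1_{\mathcal S}(n)-s(n)|\le\#\{m>Y:m^2\mid n\}$. By \eqref{eq:squares} and the divisor bound,
\[
\sum_{n\ge1}c_X(n)^2|\mathbf 1_{\mathcal S}(n)-s(n)|^2\ll\frac{X^{1+\varepsilon}}{Y^{1/2}},\qquad\int|\mathbf 1_{\mathcal S}-s|\,d\nu\ll\frac1{Y^{1/2}}.
\]
By Cauchy--Schwarz we may therefore replace $\mathbf 1_{\mathcal S}$ by $s$ in the sums in \eqref{eq:diag} and \eqref{eq:shift}, and in the main term $\sigma X\,\E\xi_u=X\int\mathbf 1_{\mathcal S}\,\xi_u\,d\nu$. The cost is $O(X^{1+\varepsilon}Y^{-1/4})=O(X^{1-\delta})$.

The function $s(n)s(n+h)\xi_u(n)\xi_v(n+h)$ is a sum of at most $Y^2$ functions bounded by $1$, each with period at most $16uvY^4$. The same holds for $s(n)\xi_u(n)$, with $v=1$. Applying \eqref{eq:periodic} to each of these functions gives the required main terms, with total error
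\[
\ll(h+1)(uv)^5Y^{22}X^{4/5}\ll(h+1)(uv)^5X^{1-\delta}.
\]
This proves \eqref{eq:diag} and \eqref{eq:shift}. \qed

\end{document}
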